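\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof that the denominators of generalized harmonic sums are not monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_1,r_2,\ldots$ be a periodic sequence of integers that is not identically zero, and write $v_{a,b}$ for the reduced denominator of $\sum_{i=a}^b r_i/i$. Generalizing a question of Erd\H{o}s and Graham, van Doorn proved that for every $a$ there are infinitely many $b$ with $v_{a,b}<v_{a,b-1}$, and that the first such $b=b(a)$ is less than $ca$ for an effective constant $c$. We give a short elementary proof of this theorem. It uses neither linear forms in logarithms nor estimates for primes, and it lowers $c$ from a triple to a double exponential. When all $r_i$ equal $1$, a pairing argument gives $b(a)\le 4(a-1)$ for $a\ge 6$, as well as $b(a)=a+O(a^{0.7625})$.
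\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Fix a sequence of integers $r_1,r_2,\ldots$ that has period $t$ and at least one non-zero term. For positive integers $a\le b$ put
\[
S_{a,b}=\sum_{i=a}^b\frac{r_i}{i},
\]
and let $v_{a,b}\ge 1$ be the denominator of $S_{a,b}$ in lowest terms. Our subject is the least $b>a$ at which this denominator goes down, that is, at which $v_{a,b}<v_{a,b-1}$. We call it $b(a)$.

In the classical case, where every $r_i$ is $1$, Erd\H{o}s and Graham \cite[p.~34]{EG} asked whether $b(a)$ always exists and how large it is. Shiu \cite{Shiu} showed that $v_{1,b}<v_{1,b-1}$ whenever $b=p(p-1)$ for an odd prime $p$. Van Doorn \cite{vD} treated all $a$ and all periodic sequences. His main theorem says that the denominator goes down infinitely often, and that
\[
b(a)<ca\qquad\text{with}\qquad c=\exp\exp\exp\Big(4m+\frac{7m}{\log m}\Big),
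\]
where $m=1+\max(t,|r_1|,\ldots,|r_t|)$. In the classical case he obtained $b(a)\le 4.374(a-1)$ for $a\ge6$.

The general proof in \cite{vD} is long. It sorts the primes into three classes and builds a nested sequence of intervals. It also draws on explicit estimates for primes, on results about least common multiples and prime factors in arithmetic progressions, and on a version of Baker's theorem. We know of no other proof.

Related work has gone in other directions. Logarithmic lower bounds for $b(a)-a$ are given in \cite[Section 3]{vD}, and the classical value of $\liminf\,(b(a)-a)/\log a$ is determined in \cite{vD2}. Yang \cite{Yang} showed that $v_{1,b}=v_{1,b-1}$ for almost all $b$ if the $r_i$ are arbitrary signs. The present paper is about upper bounds only.

\subsection{Overview of results}
We reprove van Doorn's main theorem in full. Theorem \ref{thm:main} states that, for every $a$, infinitely many $b>a$ satisfy $v_{a,b}<v_{a,b-1}$, and that
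\[
b(a)<ca\qquad\text{with}\qquad c=\exp\exp\big((2m)^8\big).
\]
This constant is smaller than the one above for every $m\ge2$. Beyond elementary number theory, the proof needs only Dirichlet's approximation theorem.

For the classical case, Theorem \ref{thm:classical} gives $b(a)\le4(a-1)$ for all $a\ge6$, with no computer verification. It also gives $b(a)=a+O(a^{0.7625})$, and so confirms in this case the conjecture from \cite[Section 4.2]{vD} that $b(a)<(1+\epsilon)a$ for large $a$. Here we quote two results on gaps between primes. They play no part in Theorem \ref{thm:main}.

\subsection{Notation and definitions}
We mostly keep the notation of \cite{vD}. The numbers $t$ and $m\ge2$ are as above, $\varphi=\varphi(t)<m$ is the value of Euler's function, and $i_1\le t$ is the first index with $r_{i_1}\ne0$. We write $S_n=S_{1,n}$ and $S_0=0$. For $n\ge i_1$, let $L_n$ be the least common multiple of those $i\le n$ with $r_i\neq0$, and let $X_n$ be the integer $L_nS_n$.

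Both $p$ and $q$ always stand for primes. The exponent of $p$ in a rational number $x$ is $e_p(x)$, with $e_p(0)=\infty$. We constantly use that $e_p(x+y)\ge\min(e_p(x),e_p(y))$, with equality if $e_p(x)\ne e_p(y)$.

\section{Upper bounds}
\subsection{Proof strategy}
We follow the outline of \cite{vD}. Suppose that a large prime $p$ divides some $X_n$, and write the first such $n$ as $lp^k$ with $p\nmid l$. The cancellation at $n$ repeats itself at $b=nP$ for suitable powers $P$ of $p$. At such a $b$ the denominator loses a factor $p$ and gains at most a factor $l$, and we are done if $l<p$. In general we only know that $l<tp$. It is then enough that a single prime power $q^s>t$ dividing $l$ is already present in $v_{a,b-1}$. This happens whenever $b$ has the right leading digits in base $q$, which we can arrange by choosing $P$.

Three changes make the proof short. First, the prime $p$ is found by one application of the pigeonhole principle, which treats all small primes alike (Theorem \ref{thm:prime}). Second, one scaling property of the sums $S_{a,b}$ handles both $p$ and $q$, including the case $q\mid t$ (Lemma \ref{lem:scale}). Third, Baker's theorem is replaced by the fact that distinct integers differ by at least $1$ (Lemma \ref{lem:dioph}).

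\subsection{What a large prime divisor gives}
We begin by weighing the loss at $p$ against the possible gain at other primes.

\begin{lemma}\label{lem:compare}
Let $b=lp^k>a$ with $p\nmid l$. If $e_p(v_{a,b})<e_p(v_{a,b-1})$, then
\begin{equation}\label{eq:ratio}
\frac{v_{a,b}}{v_{a,b-1}}\le\frac{l}{p\,\gcd(l,v_{a,b-1})}.
\end{equation}
\end{lemma}

\begin{proof}
Since $S_{a,b}=S_{a,b-1}+r_b/b$, the number $v_{a,b}$ divides $\operatorname{lcm}(v_{a,b-1},b)$. So the part of the denominator that is coprime to $p$ grows by a factor of at most $l/\gcd(l,v_{a,b-1})$. The remaining part shrinks by a factor of at least $p$.
\end{proof}

The next lemma is familiar for the harmonic numbers; see \cite{EL} and \cite[Theorem 2]{Shiu}.

\begin{lemma}\label{lem:scale}
Let $p$ be any prime, let $P\ge a$ be a power of $p^{\varphi}$, and let $b\ge a$. Then
\[
e_p\big(PS_{a,b}-S_{\lfloor b/P\rfloor}\big)>-e_p(t).
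\]
\end{lemma}

\begin{proof}
Put $D=p^{e_p(t)}$. Discard from $PS_{a,b}$ the terms $Pr_i/i$ with $DP\nmid i$, and from $S_{\lfloor b/P\rfloor}$ the terms $r_j/j$ with $D\nmid j$. Each discarded term has valuation greater than $-e_p(t)$. As $P\ge a$, what remains of the two sums is $\sum r_{jP}/j$ and $\sum r_j/j$, both taken over the positive multiples $j\le b/P$ of $D$. Euler's theorem gives $P\equiv1\pmod{t/D}$, so $jP\equiv j\pmod t$ for these $j$. The remaining sums are therefore equal.
\end{proof}

We can now prove a variant of \cite[Theorem 1]{vD}. The bound $l<tp$ also comes from that paper.

\begin{theorem}\label{thm:drop}
Let $p\ge m$ be a prime that divides $X_n$ for some $n\ge i_1$. Take the least such $n$, and write $n=lp^k$ with $p\nmid l$. Then $r_n\ne0$ and $l<tp$. Moreover, \eqref{eq:ratio} holds with $b=nP$ for every power $P>a$ of $p^\varphi$.
\end{theorem}

\begin{proof}
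The prime $p$ divides neither $t$ nor any non-zero $r_i$. As $X_{i_1}=r_{i_1}$, we have $n>i_1$ and $p\nmid X_{n-1}$. Hence $e_p(S_{n-1})=-e_p(L_{n-1})$. If $e_p(r_n/n)$ differed from this value, then $e_p(S_n)$ would be the smaller of the two, which is $-e_p(L_n)$. This would contradict $p\mid X_n$. So $r_n\ne0$ and $e_p(L_{n-1})=e_p(L_n)=k$, and therefore
\begin{equation}\label{eq:jump}
e_p(S_{n-1})=-k<e_p(S_n).
\end{equation}
The numbers $p^{k+1},2p^{k+1},\ldots,tp^{k+1}$ cover all residues modulo $t$, so one of them is an index $i$ with $r_i\ne0$. Since $p^{k+1}\nmid L_n$, this index exceeds $n$. Thus $l<tp$.

Now let $b=nP$. By Lemma \ref{lem:scale}, both $PS_{a,b-1}-S_{n-1}$ and $PS_{a,b}-S_n$ have positive valuation. So \eqref{eq:jump} gives
\[
e_p(S_{a,b-1})=-k-e_p(P)<e_p(S_{a,b}).
\]
The middle expression is negative. Hence $e_p(v_{a,b})<e_p(v_{a,b-1})$, and Lemma \ref{lem:compare} applies.
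\end{proof}

\subsection{The classical case}
If every $r_i$ is $1$, we can write down a cancellation directly by pairing $1/j$ with $1/(p-j)$. Shiu \cite{Shiu} used this well-known pairing on the range $1\le j\le p-1$. We observe that any range symmetric about $p/2$ will do, so that the range can be fitted to $a$.

\begin{lemma}\label{lem:pair}
Suppose that all $r_i$ equal $1$. Let $P=p^k>1$ be a power of an odd prime, and assume that $x=\lceil a/P\rceil$ is at most $(p-1)/2$. Then $v_{a,b}<v_{a,b-1}$ for $b=(p-x)P$.
\end{lemma}

\begin{proof}
The multiples of $P$ in $[a,b]$ are the numbers $jP$ with $x\le j\le p-x$. Their reciprocals split into pairs
\[
\frac1{jP}+\frac1{(p-j)P}=\frac{p}{j(p-j)P},
\]
each of valuation $1-k$. All other terms of $S_{a,b}$ have valuation greater than $-k$ too. So $e_p(S_{a,b})>-k=e_p(1/b)$, which forces $e_p(S_{a,b-1})=-k$. Now apply Lemma \ref{lem:compare} with $l=p-x<p$.
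\end{proof}

\begin{theorem}\label{thm:classical}
Suppose that all $r_i$ equal $1$. Then $b(a)\le4(a-1)$ for every $a\ge6$, and $b(a)=a+O(a^{0.7625})$.
\end{theorem}

\begin{proof}
For $6\le a\le55$, use Lemma \ref{lem:pair} as in the following table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$a$ & $[6,10]$ & $[11,14]$ & $[15,22]$ & $[23,55]$\\ \hline
$P$ & $5$ & $7$ & $27$ & $11$\\ \hline
$b$ & $15$ & $35$ & $54$ & at most $88$\\ \hline
\end{tabular}
\end{center}
For $a\ge56$, let $p$ be the least prime with $p(p-1)\ge2a$. Lemma \ref{lem:pair} with $P=p$ gives
\begin{equation}\label{eq:square}
b(a)\le p^2-a.
\end{equation}
The prime $q$ preceding $p$ satisfies $q\ge11$ and $q(q-1)\le2(a-1)$. Nagura \cite{Nag} proved that there is a prime between $y$ and $6y/5$ for all $y\ge25$. Together with a look at the primes from $11$ to $29$, this shows that $p\le 3q/2$. So $p^2\le\frac94q^2\le\frac52q(q-1)\le5(a-1)$, and \eqref{eq:square} yields $b(a)<4(a-1)$.

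Finally, Baker, Harman and Pintz \cite{BHP} proved that $[y-y^{0.525},y]$ contains a prime for all large $y$. Hence $p=\sqrt{2a}+O(a^{0.2625})$, and \eqref{eq:square} yields the second claim.
\end{proof}

\subsection{Finding a large prime divisor}
We return to an arbitrary periodic sequence. To see that $L_n$ is large, we use the integral method of Gelfond and Schnirelman, also found in \cite{Nair}.

\begin{lemma}\label{lem:lcm}
For $n\ge t$ we have $L_n>2^{n/t-3}$.
\end{lemma}

\begin{proof}
With $k=\lfloor (n-t)/(2t)\rfloor$, consider
\[
I=\int_0^1x^{i_1-1}\big(x^t(1-x^t)\big)^k\,dx=\sum_{j=0}^k\binom kj\frac{(-1)^j}{i_1+(k+j)t}.
\]
Each denominator on the right is at most $n$ and congruent to $i_1$ modulo $t$, so $L_nI$ is an integer. As $0<I\le4^{-k}$, we get $L_n\ge4^k>2^{n/t-3}$.
\end{proof}

The following theorem is the heart of the proof. Nearby partial sums differ by a fraction with small numerator and denominator, so a high power of a given prime can divide the numerator of at most one of them. Setting aside one element for each small prime is a device that Erd\H{o}s \cite{Erd} used for products of consecutive integers. Differences of nearby harmonic numbers were exploited for a different purpose by Sanna \cite{Sanna}.

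\begin{theorem}\label{thm:prime}
Let $M\ge m$ be an integer and put $N=M^9$. Then some $X_n$ with $i_1\le n\le N$ is divisible by a prime $p$ with $M<p\le N^N$.
\end{theorem}

\begin{proof}
Put $H=tM^2<M^3$ and $Y=N^H$, and let $V$ be the set of values taken by $S_n$ for $N-H\le n\le N$. The differences of elements of $V$ include the $M^2$ distinct non-zero numbers $r_i/i$ with $N-H<i\le N$ and $i\equiv i_1\pmod t$. Hence $|V|>M$.

Up to sign, the difference of two distinct elements of $V$ is a non-zero sum of at most $H$ terms $r_i/i$ with $N-H<i\le N$. Its denominator is at most $Y$, and its absolute value is at most $mH/(N-H)<1$. So its numerator is at most $Y$ in absolute value as well. It follows that
\begin{itemize}
\item at most one element of $V$ has absolute value less than $1/(2Y)$;
\item for each prime $q$, at most one element of $V$ has a numerator divisible by a power of $q$ that exceeds $Y$.
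\end{itemize}
Remove these exceptional elements, for the absolute value and for each prime $q\le M$. There are at most $M-1$ such primes, so we remove at most $M$ elements, and some $S_n\in V$ is left. Since every prime power dividing $L_n$ is at most $N$, this $n$ satisfies
\[
|X_n|\ge \frac{L_n}{2Y}>0\qquad\text{and}\qquad q^{e_q(X_n)}\le NY\quad\text{for all }q\le M.
\]
If $X_n$ had no prime divisor above $M$, we would obtain
\[
L_n\le2Y(NY)^{M-1}\le (NY)^M\le N^{M^4}.
\]
But for all $M\ge2$, Lemma \ref{lem:lcm} gives
\[
\log_2L_n>M^8-M^2-3>9M^4\log_2M=\log_2 N^{M^4}.
\]
So a prime $p>M$ divides $X_n$, and $p\le|X_n|\le N!\cdot mN\le N^N$.
\end{proof}

For many sequences, real Dirichlet characters among them, nothing more is needed. The next corollary sharpens the doubly exponential bound of \cite[Section 2.6]{vD}.

\begin{corollary}\label{cor:units}
If $r_i\neq0$ whenever $\gcd(i,t)=1$, then $b(a)<m^{9m^{10}}a$ for all $a$.
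\end{corollary}

\begin{proof}
Take $p$ from Theorem \ref{thm:prime} with $M=m$, and let $n=lp^k\le N$ be as in Theorem \ref{thm:drop}. We saw there that $p^{k+1}\nmid L_n$. Here $r_{p^{k+1}}\ne0$, so $p^{k+1}>n$ and $l<p$. By \eqref{eq:ratio}, the denominator goes down at $b=nP$ for every power $P>a$ of $p^\varphi$. The least such $P$ gives
\begin{equation}\label{eq:easy}
b\le np^\varphi a<N^{Nm}a.
\end{equation}
Substituting $N=m^9$ finishes the proof.
\end{proof}

\subsection{Keeping a second prime in the denominator}
When $l>p$, we have to make use of the greatest common divisor in \eqref{eq:ratio}. The following lemma does the work of \cite[Section 2.7]{vD}.

\begin{lemma}\label{lem:keep}
Let $q$ be a prime, and suppose that $r_n\neq0$ for some multiple $n$ of $q^{e_q(t)}$. Then there is a positive integer $w<m^2$ with the following property. If $Q\ge a$ is a power of $q^\varphi$ and $wQ<b\le(w+1)Q$, then $Q$ divides $v_{a,b-1}$.
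\end{lemma}

\begin{proof}
Put $R=q^{e_q(r_n)}<m$. By the Chinese remainder theorem there is a positive integer $i\le tR$ that is congruent to $n$ modulo $t$ and divisible by $q^{e_q(t)}R$. Then $e_q(S_i-S_{i-1})=e_q(r_n/i)\le-e_q(t)$. So $e_q(S_w)\le-e_q(t)$ for some $w\in\{i-1,i\}$, and $w\ne0$ because $S_0=0$.

For $Q$ and $b$ as in the statement we have $\lfloor(b-1)/Q\rfloor=w$. Lemma \ref{lem:scale} now gives $e_q(QS_{a,b-1})=e_q(S_w)\le0$, which means that $Q\mid v_{a,b-1}$.
\end{proof}

\subsection{Diophantine approximation}
It remains to steer $b=nP$ into one of the intervals of Lemma \ref{lem:keep}. As in \cite[Section 2.8]{vD}, we use Dirichlet's theorem: for real $\alpha$ and $G\ge1$ there are integers $f$ and $g$ with $1\le g\le G$ and $|g\alpha-f|<1/G$.

\begin{lemma}\label{lem:dioph}
Let $x,y\ge2$ be coprime integers, let $n,w$ be positive integers, and put $K=x^{6w\log y}$. For every integer $h$ there are integers $i$ and $j$ with
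\[
h\le i\le h+K\qquad\text{and}\qquad wy^j<nx^i\le(w+1)y^j.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\log_yx$, $\beta=\log_y(n/w)$ and $\delta=\log_y(1+1/w)$. We need $i\alpha+\beta$ to lie in the arc $(0,\delta]$ of $\mathbb R/\mathbb Z$. Dirichlet's theorem with $G=2w\log y\ge1/\delta\ge1$ gives integers $1\le g\le G$ and $f\ge0$ for which $\eta=|g\alpha-f|$ is less than $\delta$. As $x^g$ and $y^f$ are distinct positive integers,
\[
\eta\log y=\big|\log x^g-\log y^f\big|\ge\log(1+x^{-g})\ge\tfrac12x^{-g}.
\]
In particular $1/\eta\le Gx^G$. As $i$ runs through $h,h+g,\ldots,h+\lfloor1/\eta\rfloor g$, the point $i\alpha+\beta$ travels around the circle in equal steps of length $\eta$, and it leaves no gap longer than $\eta$. It therefore visits the arc, and it does so with $i-h\le g/\eta\le G^2x^G\le x^{3G}=K$.
\end{proof}

\subsection{The bound for all sequences}
\begin{theorem}\label{thm:main}
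For every positive integer $a$ there are infinitely many $b>a$ with $v_{a,b}<v_{a,b-1}$. The least of them satisfies $b(a)<ca$, where $c=\exp\exp\big((2m)^8\big)$.
\end{theorem}

\begin{proof}
Take $p$ from Theorem \ref{thm:prime} with $M=m!$ and $N=M^9$, and let $n=lp^k\le N$ be as in Theorem \ref{thm:drop}.

\medskip\noindent\emph{Case I: $l<p$.} By \eqref{eq:ratio}, the denominator goes down at $b=nP$ for every power $P>a$ of $p^\varphi$.

\medskip\noindent\emph{Case II: $l>p$.} Now $l>m!$, so some prime power $q^s>m$ divides $l$. Then $q\ne p$, and $n$ is a multiple of $q^{e_q(t)}$ with $r_n\ne0$. Let $w$ be given by Lemma \ref{lem:keep}, and put $x=p^\varphi$ and $y=q^\varphi$. For any $h$ with $x^h\ge m^2a$, Lemma \ref{lem:dioph} supplies $P=x^i$ and $Q=y^j$ with $h\le i\le h+K$ such that $b=nP$ satisfies $wQ<b\le(w+1)Q$. Here $P>a$ and
\[
Q\ge nP/m^2\ge na\ge q^sa.
\]
So $q^s\mid Q$, and $Q\mid v_{a,b-1}$ by Lemma \ref{lem:keep}. Theorem \ref{thm:drop} then gives
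\[
\frac{v_{a,b}}{v_{a,b-1}}\le\frac l{pq^s}<\frac t{q^s}<1.
\]
As $h$ can be arbitrarily large, this produces infinitely many $b$.

\medskip
It remains to bound the first $b$ obtained. Put $\Lambda=m\log N\le9m^2\log m<5m^3$. In Case I, the estimate \eqref{eq:easy} applies and gives $\log(b/a)<N\Lambda<e^{2\Lambda}<\log c$.

In Case II both $p$ and $q$ are at most $l\le N$. So $x$ and $y$ are less than $e^\Lambda$, and $\log K\le6m^2\Lambda^2<150m^8$. With the least admissible $h$ we have $x^h<m^2ax$, and hence $b<nm^2x^{K+1}a$. Since $nm^2\le N^2\le e^\Lambda$, we conclude that
\[
\log(b/a)<(K+2)\Lambda<15m^3e^{150m^8}<e^{256m^8}=\log c.\qedhere
\]
\end{proof}

\section{Final remarks}
The same proof recovers the fact, noted in \cite[Section 5]{vD}, that the denominator can go down by an arbitrarily large factor. Given a positive integer $E$, take $M=E\cdot(Em)!$. If $l<p/E$, argue as in Case I. Otherwise $l>(Em)!$, so some prime power $q^s>Em$ divides $l$, and we argue as in Case II. Either way we find $v_{a,b}<v_{a,b-1}/E$ for some $b$ with $b/a$ bounded in terms of $m$ and $E$.

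The pairing behind Theorem \ref{thm:classical} depends on a symmetry that a general periodic sequence lacks. We do not know whether $b(a)=(1+o(1))a$ holds for all such sequences. Even in the classical case, the bound $b(a)=a+O(a^\epsilon)$ suggested in \cite{vD} is beyond the reach of our method.

\end{document}
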